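\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\App}{\mathrm{App}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal{O}_C}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bnu}{\boldsymbol{\nu}}

\title{A short proof of the birational description of moduli spaces\\ of rank two logarithmic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Matsumoto: the apparent singularities and the underlying parabolic bundle identify an open subset of the moduli space of rank 2 logarithmic connections with the complement of an incidence variety, and they define two Lagrangian fibrations. Our main step applies Serre duality to the underlying vector bundle. This yields the injectivity of the map and the equation of its image at once.
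\end{abstract}

\section{Introduction}

Fix a smooth connected complex projective curve $C$ of genus $g$ and a reduced divisor $D=t_1+\cdots+t_n$ on it. A rank 2 parabolic connection with poles on $D$ has an underlying parabolic bundle and, once a cyclic vector is chosen, a divisor of apparent singularities. For $g=0$, Loray and Saito \cite{LS} showed that these two invariants give a birational model of the moduli space of connections, and they computed the symplectic form in this model. Fassarella and Loray \cite{FL} and Fassarella, Loray and Muniz \cite{FLM} treated elliptic curves, and Matsumoto \cite{Ma} obtained the model in higher genus. Komyo, Loray, Saito and Szab\'o \cite{KLSS} then extended the formula for the symplectic form to any genus, for generic exponents and allowing irregular poles. The purpose of this paper is to simplify the proof of Matsumoto's theorem.

To state it, we fix some notation. Throughout the paper, $K=\Omega^1_C$ and
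\begin{equation}\label{range}
g=1,\ n\geq 2\qquad\text{or}\qquad g\geq 2,\ n\geq 1.
\end{equation}
We fix exponents $\bnu=(\nu_i^\pm)\in\CC^{2n}$, a line bundle $L$ with a logarithmic connection $\nabla_L\colon L\to L\otimes K(D)$ of residue $\nu_i^++\nu_i^-$ at $t_i$, and rational weights $0<\alpha^{(i)}_1<\alpha^{(i)}_2<1$. With $w_i=\alpha^{(i)}_2-\alpha^{(i)}_1$, we always assume
\begin{equation}\label{standing}
\deg L=2g-1,\qquad \sum_{i=1}^n w_i<1.
\end{equation}
Write $P$ for the moduli space of $\bal$-stable rank 2 parabolic bundles with determinant $L$, and $M$ for that of $\bal$-stable rank 2 $\bnu$-parabolic connections with determinant $(L,\nabla_L)$. Put
\[
A=H^0(C,L\otimes K(D)),\qquad B=H^1(C,L^{-1}(-D)),\qquad N=3g-3+n,\qquad \rho=-\sum_{i=1}^n\nu_i^-.
\]
The spaces $A$ and $B$ are Serre dual and have dimension $N+1$. The incidence variety $\Sigma\subset\PP A\times\PP B$ is defined by $\langle\gamma,b\rangle=0$.

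Let $V_0\subset P$ be the set of parabolic bundles $(E,l_*)$ such that $E$ is an extension of $L$ by $\cO$, $h^0(E)=1$, and no parabolic line lies in the subbundle $\cO$. Proposition \ref{V0} shows that $V_0$ is open and dense in $P$ and identifies it with an open subset of $\PP B$. Let $M^0\subset M$ be the set of connections whose parabolic bundle is in $V_0$. Let $\Bun\colon M^0\to V_0$ be the forgetful map, and let $\App$ be the apparent map, recalled in section \ref{secapp}.

\begin{theorem}\label{intro}
(\cite[Theorem 1.1]{Ma}; Theorem \ref{main} and Proposition \ref{lag} below)
Suppose that (\ref{range}) and (\ref{standing}) hold and that $\rho\neq0$. Then
\[
\App\times\Bun\colon M^0\longrightarrow(\PP A\times V_0)\setminus\Sigma
\]
is an isomorphism, and it defines a birational map $M\dashrightarrow|L\otimes K(D)|\times P$. Both $\App\colon M^0\to\PP A$ and $\Bun\colon M^0\to V_0$ are Lagrangian fibrations.
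\end{theorem}

The proof in \cite[\S5.3]{Ma}, modelled on \cite{LS}, passes to $\lambda$-connections and solves four coupled cocycle equations, one for each matrix entry. The diagonal entries must then be corrected so that the last equation becomes solvable. A further system of cocycle equations gives the Lagrangian property. The alternative argument in \cite[\S5.4]{Ma} proves birationality but does not determine the image.

We observe instead that the local connections on $E$ with a given apparent section $\gamma\in A$ form a torsor under $E^\vee\otimes K$. Since $H^1(E)=0$, this torsor has at most one global section. Since $h^0(E)=1$, the obstruction to a global section is a single number, and it is proportional to $\rho-\langle\gamma,b\rangle$, where $b$ is the extension class. No cocycle equation has to be solved. We obtain the inverse of $\App\times\Bun$ as a family with one unipotent transition matrix, so the Lagrangian property reduces to the trace of a product of two $2\times2$ matrices.

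Several ingredients are known. Treating the existence of a connection as an obstruction problem goes back to Atiyah \cite{At1}. The description by $E^\vee$ of the trace-free endomorphisms preserving a line subbundle is used by Hitchin \cite[\S3]{Hi}. The vanishing of $H^1(E)$ gives injectivity in \cite[\S5.4]{Ma}, and the relation between $\langle\gamma,b\rangle$ and the exponents appears in \cite[\S5.3]{Ma} and \cite[\S4]{KLSS}. The formula for the symplectic form that we derive is that of \cite{LS,KLSS}. In the case without poles, extension classes and their dual variables are used by Dinh and Teschner \cite{DT} for Higgs bundles and by Dinh \cite{Di} for $\lambda$-connections; see Choi and Xu \cite{CX} for higher rank. Our proof invokes none of these results. Besides Riemann--Roch and Serre duality, it uses only Zariski's main theorem, the basic properties of $P$ and $M$, and the definition of the symplectic form, all of which are also used in \cite{Ma}.

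Sections 2 and 3 state those basic properties. Section 4 contains the whole proof: we parametrize $V_0$, recall the apparent map, construct the inverse of $\App\times\Bun$, and compute the symplectic form.

\section{Parabolic bundles}

\begin{definition}
A parabolic bundle $(E,l_*)$ is a rank 2 vector bundle $E$ on $C$ with a line $l_i\subset E|_{t_i}$ for each $i$. It is $\bal$-stable if every line subbundle $F\subset E$ satisfies
\begin{equation}\label{stab}
\deg E-2\deg F+\sum_{F|_{t_i}\neq l_i}w_i-\sum_{F|_{t_i}=l_i}w_i>0.
\end{equation}
\end{definition}

When $\det E\simeq L$, the integer $\deg E-2\deg F$ is odd, and the weights contribute less than $1$ in absolute value. So the left side of (\ref{stab}) never vanishes, and (\ref{stab}) just says that $\deg F\leq g-1$. Thus $P$ is a $(\PP^1)^n$-bundle over the moduli space of stable bundles with determinant $L$, which is a point if $g=1$.

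\begin{theorem}\label{factP}
(Mehta and Seshadri \cite{MS}, Seshadri \cite{Se}; Atiyah \cite{At2} for $g=1$)
The coarse moduli space $P$ is a smooth irreducible variety of dimension $N$.
\end{theorem}

\section{Parabolic connections}

\begin{definition}
A $\bnu$-parabolic connection on $(E,l_*)$ is a connection $\nabla\colon E\to E\otimes K(D)$ whose residue at each $t_i$ acts as $\nu_i^+$ on $l_i$ and as $\nu_i^-$ on $E|_{t_i}/l_i$. Its determinant is $(\det E,\tr\nabla)$. It is $\bal$-stable if (\ref{stab}) holds for every $\nabla$-invariant line subbundle $F$.
\end{definition}

In particular, every $\bnu$-parabolic connection on an $\bal$-stable parabolic bundle is $\bal$-stable.

\begin{theorem}\label{factM}
(Inaba \cite[Theorem 2.1, Propositions 5.1--5.3]{In})
The coarse moduli space $M$, if nonempty, is a smooth irreducible variety of dimension $2N$.
\end{theorem}

We apply the following form of Zariski's main theorem to both $P$ and $M$.

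\begin{theorem}\label{ZMT}
(\cite[Chapter III, \S9]{Mu})
An injective morphism between smooth irreducible complex varieties of the same dimension is an open immersion.
\end{theorem}

Indeed, in characteristic zero such a morphism is birational, and a quasi-finite birational morphism to a normal variety is an open immersion.

\section{The birational structure of the moduli space}

Choose a point $p\notin D$, and cover $C$ by the two affine open sets
\[
U_0=C\setminus\{p\},\qquad U_1=C\setminus D.
\]
Put $U_{01}=U_0\cap U_1$. For a vector bundle $F$, a class in $H^1(F)$ is represented by a section $f\in F(U_{01})$, and its Serre pairing with $u\in H^0(F^\vee\otimes K)$ is $\res_p(uf)$. We identify $B$ with a fixed linear subspace of $L^{-1}(U_{01})$ complementary to the coboundaries. Then
\[
\langle\gamma,b\rangle=\res_p(\gamma b)\qquad(\gamma\in A,\ b\in B).
\]
Let $\gamma_0,\ldots,\gamma_N$ and $b_0,\ldots,b_N$ be dual linear coordinates on $A$ and $B$.

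\subsection{The open subset $V_0$}

A \emph{framing} of a parabolic bundle $(E,l_*)$ is an exact sequence
\[
0\longrightarrow\cO\overset{s}{\longrightarrow}E\overset{\pi}{\longrightarrow}L\longrightarrow0
\]
with $s(t_i)\notin l_i$ for all $i$. For $b\in B$, let $E_b$ be obtained by gluing $(\cO\oplus L)|_{U_1}$ to $(\cO\oplus L)|_{U_0}$ by the matrix
\[
T_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},
\]
which converts coordinates on $U_1$ into coordinates on $U_0$. We give $E_b$ the lines $l_i=0\oplus L|_{t_i}$, the section $s=(1,0)$ and the second projection $\pi$.

Every framed parabolic bundle is isomorphic to $E_b$ for exactly one $b\in B$. To see this, call a local splitting $\sigma$ of $\pi$ \emph{adapted} if $\sigma(L|_{t_i})=l_i$ at each $t_i$ in its domain. Adapted splittings form a torsor under $L^{-1}(-D)$, so there is one, $\sigma_j$, on each affine set $U_j$. Then
\begin{equation}\label{split}
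\sigma_1-\sigma_0=b\,s,\qquad b\in L^{-1}(U_{01}),
\end{equation}
and changing the $\sigma_j$ changes $b$ by an arbitrary coboundary.

\begin{proposition}\label{V0}
The set $B^0=\{b\in B\mid h^0(E_b)=1\}$ is a nonempty open cone in $B\setminus\{0\}$. The map $[b]\mapsto(E_b,l_*)$ is an open immersion $\PP B^0\to P$ with image $V_0$.
\end{proposition}

\begin{proof}
We have $h^0(E_b)=1$ if and only if the connecting map $H^0(L)\to H^1(\cO)$, $u\mapsto[ub]$, is injective. Let $u_1,\ldots,u_g$ and $\eta_1,\ldots,\eta_g$ be bases of $H^0(L)$ and $H^0(K)$. By Serre duality, the condition is
\[
\det\bigl(\langle u_i\eta_j,b\rangle\bigr)_{i,j}\neq0.
\]
It therefore defines an open cone not containing $0$. Take general points $x_1,\ldots,x_g\in C\setminus D$ and trivialize the fibers of $L$ and $K$ there. The matrices $(u_i(x_k))_{i,k}$ and $(\eta_j(x_k))_{k,j}$ are invertible. Their product is the matrix above for the functional $b\colon\gamma\mapsto\sum_k\gamma(x_k)$ on $A$. Hence $B^0\neq\emptyset$.

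Let $b\in B^0$. A line subbundle $F\subset E_b$ of degree at least $g$ would have a nonzero section. It would then contain $s$ and equal $\cO s$, which has degree $0$. So $(E_b,l_*)$ is $\bal$-stable, and the family $(E_b)$ defines a morphism $B^0\to P$ with image $V_0$.

On a bundle in $V_0$, the maps $s$ and $\pi$ are unique up to scalars. Replacing $(s,\pi)$ by $(c_1s,c_2\pi)$ divides $b$ by $c_1c_2$. Hence the fibers of $B^0\to V_0$ are the $\CC^*$-orbits, and we get an injective morphism $\PP B^0\to P$. It is an open immersion by Theorems \ref{factP} and \ref{ZMT}.
\end{proof}

From now on we identify $V_0$ with $\PP B^0$.

\subsection{Apparent map}\label{secapp}

A framing identifies $\det E$ with $L$ by $s\wedge v\mapsto\pi(v)$. Since the automorphisms of $L$ are scalars, a connection $\nabla$ on $E$ has determinant isomorphic to $(L,\nabla_L)$ exactly when $\tr\nabla=\nabla_L$. The \emph{apparent section} of $\nabla$ is
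\[
\varphi_\nabla=\pi(\nabla s)\in A.
\]
Replacing $(s,\pi)$ by $(c_1s,c_2\pi)$ changes the pair $(\gamma,b)=(\varphi_\nabla,b)$ by
\begin{equation}\label{action}
(\gamma,b)\longmapsto(c\gamma,c^{-1}b),\qquad c=c_1c_2.
\end{equation}
When $\rho\neq0$, Lemma \ref{key} below shows that $\varphi_\nabla\neq0$ on $M^0$. The apparent map is then defined by $\App(E,\nabla,l_*)=[\varphi_\nabla]\in\PP A$.

\subsection{Main theorem}

\begin{theorem}\label{main}
If $\rho\neq0$, then $M^0$ is open and dense in $M$, and $\App\times\Bun$ is an isomorphism from $M^0$ onto $Y=(\PP A\times V_0)\setminus\Sigma$. Consequently $\App\times\Bun\colon M\dashrightarrow\PP A\times P$ is birational, and $M$ is rational.
\end{theorem}

The proof rests on the following lemma, in which $\rho$ is arbitrary.

\begin{lemma}\label{key}
Let $\gamma\in A$ and $b\in B^0$. There is at most one $\bnu$-parabolic connection $\nabla$ on $E_b$ with $\tr\nabla=\nabla_L$ and $\varphi_\nabla=\gamma$. There is one if and only if $\langle\gamma,b\rangle=\rho$.
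\end{lemma}

\begin{proof}
Put $E=E_b$, and call a connection with these properties over an open subset of $C$ a \emph{solution}. In an adapted splitting, the solutions are exactly the connections
\begin{equation}\label{local}
(d\oplus\nabla_L)+\begin{pmatrix}a&\beta\\ \gamma&-a\end{pmatrix},
\qquad a\in K(D),\quad\res_{t_i}a=\nu_i^-,\quad\beta\in L^{-1}\otimes K.
\end{equation}
Here $\beta$ has no pole because the residue at $t_i$ preserves $l_i$. So two solutions differ by an arbitrary trace-free upper triangular matrix of regular forms. Such a matrix can be written uniquely as
\[
\Theta_f=s\otimes f-\tfrac12f(s)\,\id_E,\qquad f\in E^\vee\otimes K,
\]
since $f=(f_1,f_2)$ gives $\Theta_f=\left(\begin{smallmatrix}f_1/2&f_2\\0&-f_1/2\end{smallmatrix}\right)$. The definition of $\Theta_f$ does not involve the splitting. Hence the solutions form a torsor under $E^\vee\otimes K$.

Since $h^0(E)=1=\chi(E)$, Serre duality gives
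\[
H^0(E^\vee\otimes K)=H^1(E)^*=0,\qquad H^1(E^\vee\otimes K)=H^0(E)^*=(\CC s)^*.
\]
The first equality proves uniqueness. By the second, a global solution exists if and only if the class of the torsor pairs to zero with $s$.

To compute this pairing, choose a section $a_0$ of $K(D)$ on the affine set $U_0$ with $\res_{t_i}a_0=\nu_i^-$ for all $i$. The residue theorem gives $\res_pa_0=\rho$. Let $\nabla_0$ be the solution (\ref{local}) on $U_0$ with $(a,\beta)=(a_0,0)$ in the splitting $\sigma_0$. Let $\nabla_1$ be the solution on $U_1$ with $(a,\beta)=(0,0)$ in the splitting $\sigma_1$. The class of the torsor is represented by the section $f$ on $U_{01}$ with $\Theta_f=\nabla_0-\nabla_1$. Applying both sides to $s$ and using (\ref{split}), we find
\[
\tfrac12f(s)\,s=a_0\,s+\sigma_0(\gamma)-\sigma_1(\gamma)=(a_0-\gamma b)\,s.
\]
The pairing is therefore $\res_pf(s)=2\bigl(\rho-\langle\gamma,b\rangle\bigr)$.
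\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the smooth variety
\[
X=\{(\gamma,b)\in A\times B^0\mid\langle\gamma,b\rangle=\rho\}.
\]
For $(\gamma,b)\in X$, let $\nabla_{\gamma,b}$ be the connection given by Lemma \ref{key}, and write it as $(d\oplus\nabla_L)+\Gamma_j$ on $U_j$.

These connections form an algebraic family. Indeed, $\Gamma_1$ is regular at $p$, and $\Gamma_0$ is its gauge transform by $T_b$. As $B$ is finite-dimensional, the order of the pole of $\Gamma_0$ at $p$ is bounded by some $m$ independent of $(\gamma,b)$. So $\Gamma_0$ lies in the finite-dimensional space $H^0(\mathcal{E}nd(\cO\oplus L)\otimes K(D+mp))$. In this space, condition (\ref{local}) and the regularity of $\Gamma_1$ at $p$ are finitely many inhomogeneous linear equations, with coefficients polynomial in $(\gamma,b)$. They have exactly one solution at each point of $X$. By Cramer's rule, this solution is a regular function on $X$.

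We thus obtain a morphism
\[
\Psi\colon X\longrightarrow M,\qquad(\gamma,b)\longmapsto(E_b,\nabla_{\gamma,b},l_*).
\]
By Lemma \ref{key}, the points of $X$ are the isomorphism classes of connections in $M^0$ equipped with a framing. Hence the image of $\Psi$ is $M^0$, and its fibers are the orbits of the action (\ref{action}).

Since $\rho\neq0$, these orbits are also the fibers of the map $X\to Y$, $(\gamma,b)\mapsto([\gamma],[b])$. Over the open set $b_k\neq0$, this map has the section
\[
([\gamma],[b])\longmapsto\Bigl(\frac{\rho\,b_k}{\langle\gamma,b\rangle}\,\gamma,\ \frac{b}{b_k}\Bigr).
\]
So $\Psi$ descends to an injective morphism $Y\to M$ with image $M^0$. As $\dim Y=2N$, it is an open immersion by Theorems \ref{factM} and \ref{ZMT}. Its inverse on $M^0$ is $\App\times\Bun$ by construction. The remaining assertions follow because $M$ is irreducible and $Y$ is a dense open subset of both $\PP A\times P$ and $\PP A\times\PP B$.
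\end{proof}

\subsection{Lagrangian fibrations}

We recall the definition of the canonical symplectic form $\omega$ on $M$ from \cite[\S6]{IIS} and \cite[\S7]{In}. A tangent vector is represented by a \v{C}ech hypercocycle $(\xi_{ij},\Phi_i)$. Here $\xi_{ij}\in\mathcal{E}nd(E)$ is the first-order variation of the gluing of the parabolic bundle, and $\Phi_i\in\mathcal{E}nd(E)\otimes K(D)$ is that of the local connection. The value of $\omega$ on two such vectors is the class of
\[
\bigl(\{\tr(\xi_{ij}\xi'_{jk})\},\ \{\tr(\Phi_i\xi'_{ij}-\xi_{ij}\Phi'_j)\}\bigr)
\quad\text{in}\quad\mathbf{H}^2(\cO\overset{d}{\to}K)\simeq H^1(K)\simeq\CC.
\]
The ordered \v{C}ech complex of our cover has no triple intersections. Normalizing the last isomorphism by $\res_p$, we therefore have
\begin{equation}\label{omega}
\omega(v,v')=\res_p\tr(\Phi_0\,\xi'_{01}-\xi_{01}\,\Phi'_1).
\end{equation}

\begin{proposition}\label{lag}
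Suppose that $\rho\neq0$. Then $\Psi^*\omega=\sum_{k=0}^Nd\gamma_k\wedge db_k$ on $X$. The maps $\App\colon M^0\to\PP A$ and $\Bun\colon M^0\to V_0$ are smooth and surjective, and all their fibers are Lagrangian.
\end{proposition}

\begin{proof}
Differentiating the family $(E_b,\nabla_{\gamma,b})$ along a tangent vector $v=(\dot\gamma,\dot b)$ of $X$ gives
\[
\xi_{01}=\dot T_bT_b^{-1}=\begin{pmatrix}0&\dot b\\0&0\end{pmatrix},\qquad
\Phi_j=\dot\Gamma_j=\begin{pmatrix}*&*\\ \dot\gamma&*\end{pmatrix}.
\]
The matrix of $\xi_{01}$ is the same in both charts, since it commutes with $T_b$. So (\ref{omega}) reads
\[
\Psi^*\omega(v,v')=\langle\dot\gamma,\dot b'\rangle-\langle\dot\gamma',\dot b\rangle,
\]
which is the first assertion.

By Theorem \ref{main}, $\App$ and $\Bun$ are the two projections of the open subset $Y\subset\PP A\times V_0$. They are therefore smooth of relative dimension $N=\frac12\dim M$. They are surjective because neither $V_0$ nor $\PP A$ lies in a hyperplane. Each fiber of $\App$ is the isomorphic image under $\Psi$ of a slice of $X$ on which $\gamma$ is constant. Likewise, each fiber of $\Bun$ is the isomorphic image of a slice on which $b$ is constant. The form $\sum_kd\gamma_k\wedge db_k$ vanishes on both kinds of slices.
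\end{proof}

This completes the proof of Theorem \ref{intro}.

\begin{remark}
On the chart $b_0=1$, the functions $\gamma_1,\ldots,\gamma_N,b_1,\ldots,b_N$ on $X$ are Darboux coordinates for $M^0$. In homogeneous coordinates on $Y$, Proposition \ref{lag} becomes
\[
\omega=\rho\;d\!\left(\frac{\sum_k\gamma_k\,db_k}{\sum_k\gamma_kb_k}\right).
\]
This is the formula of \cite{LS,KLSS}. The only condition on the exponents needed here is $\rho\neq0$.
\end{remark}

\end{document}
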